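\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\pa{\partial}
\def\db{\bar\partial}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bB{\mathbb B}
\def\cG{{\cal G}}
\def\cO{{\cal O}}
\def\sH{{\sf H}}
\def\be{{\bf e}}
\def\e{\epsilon}
\def\ve{\varepsilon}
\def\proof{\noindent{\it Proof:} }
\def\qed{\hfill{\bf Q.E.D.}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf Bismut connections with holonomy contained in $SU(n)$\\
on compact complex manifolds with vanishing first Chern class}
\vskip 0.8cm
{\bf Abstract}
\end{center}
We determine which compact complex manifolds of dimension $n\ge3$ admit a hermitian structure whose Bismut connection has restricted holonomy contained in $SU(n)$. In the locally conformally balanced case the problem is linear. In all other cases such a structure exists if and only if there is a Gauduchon metric which satisfies one integral identity and has positive total Bismut scalar curvature. The criterion applies to every complex structure on a connected sum of copies of $S^3\times S^3$. We deduce existence on all compact balanced manifolds with $b_1=0$ and $c_1=0$, and on Viaclovsky's complex six-spheres.

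\section{Introduction}

Throughout, $M$ is a compact connected complex manifold of dimension $n\ge3$. The Lee form of a hermitian metric $\omega$ is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. The metric is balanced if $\theta=0$, and Gauduchon if $\pa\db\omega^{n-1}=0$. Every conformal class contains a Gauduchon metric \cite{Gau}. We write $\rho^b$ and $\rho^c$ for the Ricci forms of the Bismut and Chern connections. The Bismut connection has restricted holonomy in $SU(n)$ precisely when $\rho^b=0$. The metric is then called Calabi--Yau with torsion, or CYT.

The main theorem of Gutowski, Ivanov and Papadopoulos \cite{GIP} states that the connected sum of $k\ge2$ copies of $S^3\times S^3$ carries a CYT structure. It is obtained by a conformal change of a balanced metric, for a complex structure with trivial canonical bundle. The balanced metrics needed for this were constructed by Fu, Li and Yau \cite{FLY}. It was also conjectured in \cite{GIP} that $c_1(M)=0$ always suffices for the existence of a CYT metric.

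Fino and Grantcharov \cite{FG} disproved the conjecture, and further counterexamples are given in \cite{BFG}. The problem then became to decide which manifolds are CYT. Existence is known on certain torus bundles \cite{GGP,Bar} and homogeneous spaces \cite{Gr}. For invariant metrics on C-spaces a complete criterion has recently been found \cite{La,MR}. These constructions use symmetry. Our aim is to give a criterion for arbitrary $M$.

For a $\db$-closed $(0,1)$-form $\alpha$ write
$$d\alpha=a-ib ,$$
where $a,b$ are real $(1,1)$-forms. Denote their Bott--Chern classes by $[a],[b]$. We call $\alpha$ {\it admissible} if $2b$ is the Chern--Ricci form of some hermitian metric. Admissible forms exist if and only if $c_1(M)=0$ in $H^2(M,\bR)$.

\begin{theorem}\label{t1}
A compact connected complex manifold of dimension $n\ge3$ admits a CYT metric if and only if one of the following holds for some admissible $\alpha$.
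\begin{itemize}
\item[(i)] $a=0$, and there is a positive definite $(n-1,n-1)$-form $\Psi$ with $d\Psi+(\alpha+\bar\alpha)\wedge\Psi=0$.
\item[(ii)] $[a]\ne0$, and there is a Gauduchon metric $\omega$ with
$$\int_M a\wedge\omega^{n-1}=0,\qquad \int_M\rho^b(\omega)\wedge\omega^{n-1}>0 .$$
\end{itemize}
\end{theorem}

Case (i) is elementary. It says that $M$ is locally conformally balanced with a given Lee form. By the Hahn--Banach argument of Michelsohn \cite{Mi}, it holds unless a non-zero positive $(1,1)$-current is a weak limit of forms $(d\eta-(\alpha+\bar\alpha)\wedge\eta)^{1,1}$. The substance of the theorem is the sufficiency of (ii).

If $b_1(M)=0$, then $\alpha$ is unique up to $\db$-exact forms, and the criterion is as follows. When $c_1^{BC}(M)=0$, the manifold is CYT if and only if it is balanced. Otherwise it is CYT if and only if (ii) holds. This covers every complex structure on $\#_k(S^3\times S^3)$. We give two applications in which there is no symmetry to use.

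\begin{corollary}\label{c1}
Every compact balanced manifold of dimension $n\ge 3$ with $b_1=0$ and $c_1=0$ admits a CYT metric.
\end{corollary}

The corresponding result of \cite{GIP} assumes the $\pa\db$-lemma. Our second application concerns the six-sphere. Complex structures on it were recently found by Alp\"oge \cite{Al}; see also \cite{En}. We use the family in Viaclovsky's preprint \cite{Vi}.

\begin{corollary}\label{c2}
The complex structures on $S^6$ constructed in \cite{Vi} admit hermitian metrics whose Bismut connection has holonomy contained in $SU(3)$. Hence $\#_k(S^3\times S^3)$ carries a CYT structure for every $k\ge0$.
\end{corollary}

We shall derive Theorem \ref{t1} from a result on the Dolbeault class of the Lee form.

\begin{theorem}\label{t2}
Let $\alpha$ be any $\db$-closed $(0,1)$-form with $[a]\ne0$. There is a hermitian metric for which $\theta^{0,1}+\alpha$ is $\db$-exact if and only if there is a Gauduchon metric with
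\begin{equation}\label{cond}
\int_M a\wedge\omega^{n-1}=0,\qquad I(\omega):=\int_M(b-i\theta^{1,0}\wedge\theta^{0,1})\wedge\omega^{n-1}>0 .
\end{equation}
\end{theorem}

The proof has two halves. We first solve the equation with additional terms carried by families of holomorphic curves, which we call curtains. We then concentrate these terms on thin disjoint tubes and replace them there by rotationally symmetric solutions.

Several ideas are borrowed. Passing from a strict inequality to an equation by oscillations is the principle of convex integration \cite{Gro}. The tubes are suggested by Mikado flows \cite{DS} and by the conducting fibres of homogenization theory \cite{CS}. In section seven we use the device $\zeta^N$ of the Riemann--Hilbert method \cite{FGl}.

The paper is organized as follows. In section two, we collect some formulae and prove that (\ref{cond}) is necessary. In sections three and four, we introduce curtains and solve the equation with curtains. In section five, we study the deformations of such solutions. In section six, we construct the metrics around the tubes. In section seven, we separate the curtains, and in section eight we remove them. In section nine, we prove the theorems, and in section ten we give examples, including the two corollaries.

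\section{Some useful formulae}

We recall from \cite{AI,GIP} that
\begin{equation}\label{ric}
\rho^b=\rho^c-2\,d\Im\theta^{0,1},\qquad \rho^b(e^f\omega)=\rho^b(\omega)+(n-2)\,i\pa\db f .
\end{equation}
Positive definite $(n-1,n-1)$-forms $\Psi$ correspond to metrics by $\Psi=\omega^{n-1}$. For any $(0,1)$-form $\eta$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int i\pa\eta\wedge\Psi=-\int i\theta^{1,0}\wedge\eta\wedge\Psi .
\end{equation}
Taking $\eta=\theta^{0,1}$, we find for admissible $\alpha$ and Gauduchon $\omega$ that
\begin{equation}\label{total}
\int\rho^b\wedge\omega^{n-1}=2I(\omega).
\end{equation}

\subsection{Necessity of (\ref{cond})}

Suppose that $\theta^{0,1}+\alpha$ is $\db$-exact for some metric. We may change the metric conformally, and $\alpha$ within its Dolbeault class. So assume that $\Psi_0$ is Gauduchon with $\theta^{0,1}=-\alpha$. The equation $\pa\db\Psi_0=0$ says that $a$ and $\Theta=i\bar\alpha\wedge\alpha-b$ are traceless. By (\ref{stokes}), for any $\Psi$,
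$$I=\int\Theta\wedge\Psi-\int i(\theta^{1,0}+\bar\alpha)\wedge(\theta^{0,1}+\alpha)\wedge\Psi .$$
Hence $I(\Psi_0+t\dot\Psi)=t\int\Theta\wedge\dot\Psi+O(t^2)$.

If (\ref{cond}) has no solution, then $\Theta$ annihilates every real $\pa\db$-closed $\dot\Psi$ which $a$ annihilates. By the duality of Bott--Chern and Aeppli cohomology, $\Theta=\lambda a+i\pa\db\psi$ with $\lambda\in\bR$. Taking traces shows that $\psi$ is constant. Thus $i\bar\alpha\wedge\alpha=\Re((\lambda+i)\pa\alpha)$ is closed, so $\bar\alpha\wedge\pa\alpha=0$.

Where $\alpha\neq0$ we can write $\pa\alpha=\bar\alpha\wedge\eta$, and the previous identity forces $\eta$ to be proportional to $\alpha$. There $a$ is a traceless multiple of $i\bar\alpha\wedge\alpha$, so it vanishes. It also vanishes in the interior of $\{\alpha=0\}$. Hence $a=0$, which contradicts $[a]\neq0$.

\subsection{The local form of the equation}

From now until section nine we assume $[a]\ne0$ and (\ref{cond}). We seek a real function $u$ and a form $\Psi>0$ with $(\db+\alpha)(e^{iu}\Psi)=0$.

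Locally $\alpha=\db f$, and we call a choice of $f$ a trivialization. We represent a complex $(n-1,n-1)$-form by the matrix $A^{j\bar k}$ of its product with $e^f$. We represent a real form $\Psi$ by the hermitian matrix $h$ of $e^{\Re f}\Psi$. We also write $u$ for $u+\Im f$, and call it the {\it phase}. The equation becomes
\begin{equation}\label{eq}
\dv(e^{iu}h)=0,\quad h>0,\qquad\text{where}\quad(\dv A)^j=\pa_{\bar k}A^{j\bar k}.
\end{equation}
The form $F=i\pa\db u$ is global and represents $[a]$. Exact forms are $(\db B)^{j\bar k}=\pa_{\bar l}B^{j\bar k\bar l}$, with $B$ skew in $\bar k,\bar l$. Real and imaginary parts of matrices are taken in the hermitian sense, and $h\cdot F=h^{j\bar k}F_{j\bar k}$. A change of trivialization adds a pluriharmonic function to $u$. In particular we may assume $du=0$ at any given point.

Put $S(h)=\pa_j\pa_{\bar k}h^{j\bar k}-|\dv h|^2_{h^{-1}}$. Direct computation gives
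\begin{equation}\label{conf}
S(e^\psi h)=e^\psi\big(S(h)+h\cdot i\pa\db\psi\big).
\end{equation}
For a Gauduchon metric, $S(h)$ represents the integrand of $I$.

\begin{lemma}\label{sub}
There are a phase $u_0$ and $h_0>0$ such that $h_0\cdot F_0=0$, $S(h_0)>0$, and $F_0=i\pa\db u_0$ vanishes nowhere.
\end{lemma}

\proof The range of the Laplacian $\Delta=h\cdot i\pa\db$ of a Gauduchon metric consists of the functions of mean zero. So the first two properties follow from (\ref{cond}) and (\ref{conf}).

Since $[a]\ne0$, there is a closed ball $O$ on which $F_0\neq0$. Consider the functions $\psi$ with $\Delta\psi$ supported in the interior of $O$. Suppose that they all satisfy $c^{j\bar k}\psi_{j\bar k}(x)=0$ at a point $x$ outside this interior. Then $\Delta^*y=c^{j\bar k}\pa_j\pa_{\bar k}\delta_x$ has a solution which vanishes inside $O$. By unique continuation $y$ is supported at $x$. So $y$ is a multiple of $\delta_x$, and $c$ is a multiple of $h_0(x)$.

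Thus $\psi\mapsto i\pa\db\psi(x)$ has rank $n^2-1>2n$. By Sard's theorem there is an arbitrarily small such $\psi$ for which $F_0+i\pa\db\psi$ has no zeros. A small change of $h_0$ in $O$ restores $h_0\cdot F_0=0$. \qed

\section{Curtains}

Put $m=n-1$. We regard $u$ as a graph in $M\times\bR$, and we shift the height $t$ by $\Im f$ as we did for $u$. A {\it potential} is a hermitian form $\Xi(x,t)$. Define
$$G(\Xi)=-e^{it}(\Xi_t-i\Xi),\qquad
\sH\Xi=\begin{pmatrix}\Xi_{tt}+\Xi&(\pa_t-i)\dv\Xi\\ *&\pa_j\pa_{\bar k}\Xi^{j\bar k}\end{pmatrix}.$$
Then $\Im(e^{-it}G)=\Xi$ and $G_t=-e^{it}(\Xi_{tt}+\Xi)$. Up to normalization, the hermitian matrix $\sH\Xi$ is $i\pa\db(e^{-r}\Xi)$ in the complex variables $(x,r+it)$. So its positivity does not depend on the trivialization.

The same formulae define $G(\Phi)$ and a $2\times2$ matrix $\sH\Phi$ for a real function $\Phi(z,t)$ on a curve. Suppose that $\Xi$ is tangent to a smooth foliation by holomorphic curves. As a current it is then locally an integral of such functions over the leaves, and $\sH$ acts leaf by leaf.

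We call a hermitian matrix of distributions $\left(\begin{smallmatrix}K&V\\ *&e\end{smallmatrix}\right)$ {\it closed} if
\begin{equation}\label{closed}
\dv K=(\pa_t+i)V,\qquad \pa_jV^j=(\pa_t-i)e .
\end{equation}
Every $\sH\Xi$ is closed. If $k$ is hermitian and $e^{iu}k+G(\Xi^+-\Xi^-)|_{t=u}$ is divergence-free, then
\begin{equation}\label{graph}
\sH\Xi^+\,1_{t>u}+\sH\Xi^-\,1_{t<u}+\begin{pmatrix}k&-k\,\db u\\ *&k(\pa u,\db u)\end{pmatrix}\delta(t-u)\quad\text{is closed.}
\end{equation}
Indeed, the defect in the first relation is $e^{-iu}\delta(t-u)$ times that divergence. The defect in the second has the form $\lambda(x)\delta(t-u)$. Its image under $\pa_t+i$ is real, so $\lambda=0$.

\medskip\noindent{\bf Definition.}
A {\it chart} is a local biholomorphism into $M$ from a neighbourhood of $\bar D\times\bar\bB$, together with a trivialization. Here $D\Subset\bC$ is open, $\bB\Subset\bC^m$ is a ball or a cube, and the coordinates are $(z,w)$. The {\it leaves} are the curves $w={\rm const}$. An {\it upper curtain} over $u$ is a chart with smooth real functions $\tau(z,w)$ and $\Phi(z,w,t)$ such that:
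\begin{itemize}
\item $\tau<u$ on $\pa D\times\bar\bB$, and $\tau_{z\bar z}>0$ on $\{\tau\ge u\}$;
\item $\Phi$ is defined near $\{t\ge u\}$ and satisfies $\sH\Phi\ge0$ on each leaf;
\item $\Phi$ vanishes near $\{t\ge\tau\}$ and for $w$ near $\pa\bB$.
\end{itemize}
We call $\tau$ the {\it barrier} and $\{\tau=u\}$ the {\it edge}. The {\it source} of the curtain is the push-forward of $G(\Phi)\be$, where $\be=\pa_z\otimes\pa_{\bar z}$, for $t$ near $u$.
\medskip

Conjugating the complex structure and replacing $(u,t)$ by $(-u,-t)$ preserves (\ref{eq}). This turns upper curtains into {\it lower curtains}, whose source is $-G(\Phi)\be$. We usually give arguments for upper curtains only. A curtain remains a curtain if $u$ is changed slightly in $C^0$, or if $\Phi$ is multiplied by a non-negative function of $w$.

A {\it configuration} is a solution of
\begin{equation}\label{config}
\dv\big(e^{iu}h+\cG(u)\big)=0,\qquad h>0,
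\end{equation}
where $\cG(x,t)$ is the sum of the sources of finitely many curtains and $\cG(u)=\cG(x,u(x))$.

\begin{lemma}\label{std}
(a) Suppose $\tau_{z\bar z}\ge c>0$, and that $\tau$ and $\log\varrho$ are bounded in $C^2$. Let $\sigma(x)=e^{Cx-1/x}$ for $x>0$, and $\sigma(x)=0$ otherwise. If $C$ is large in terms of these bounds, then $\sH(\varrho\,\sigma(\tau-t))>0$ for $t<\tau$. This is uniform when $\tau-t$ stays in a compact subset of $(0,\infty)$.

(b) If $\pi/L<c<1$, there is a smooth $g(t)\ge0$, positive exactly on a given open interval of length $L$, with $g(g''+g)\ge(1-c)(g^2+g'^2)$.
\end{lemma}

\proof (a) Where $\tau_z=0$ the entries are $\varrho(\sigma''+\sigma)$, $-\varrho_{\bar z}(\sigma'+i\sigma)$ and $\varrho\sigma'\tau_{z\bar z}+\varrho_{z\bar z}\sigma$. Now use $\sigma'\ge C\sigma$ and $2\sigma\sigma''\ge\sigma'^2$.

(b) If $g'/g=\tan\vartheta$, then $g(g''+g)=(1+\vartheta')(g^2+g'^2)$. Let $\vartheta$ decrease from $\pi/2$ to $-\pi/2$ with $\vartheta'\ge-c$, in such a way that $g$ is a multiple of $e^{-1/x}$ at small distance $x$ from either end. \qed

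We shall also use more general families of curves. Let $c_\lambda:\bar D\to M$ be a smooth family of holomorphic immersions of a rectangle, such that $(z,\lambda)\mapsto c_\lambda(z)$ is a submersion. Let $\tau$ and $\Phi$ be as in the definition, with $\lambda$ in place of $w$ and with compact support in $\lambda$.

\begin{lemma}\label{fam}
The source of such a family is a $C^\infty$ limit of finite sums of sources of curtains.
\end{lemma}

\proof By a partition of unity we may assume that $\lambda$ is close to $\lambda_0$. The immersion $c_{\lambda_0}$ extends to a chart $\jmath$, by the tubular neighbourhood theorem for Stein submanifolds \cite{Siu}. We have $c_\lambda=\jmath((z,0)+e_\lambda(z))$ with $e_\lambda$ small and holomorphic. In the chart $\jmath((z,w)+e_\lambda(z))$ take the potential $\varrho(w)\Phi(z,\lambda,t)$, where $\varrho$ is an approximate identity.

For each small $w$ the map of $(z,\lambda)$ is a submersion, so the push-forward is smooth and depends smoothly on $w$. Hence the integral over $\lambda$ of these sources tends to the given source. Finally, replace that integral by Riemann sums. \qed

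\section{Existence of configurations}

\begin{proposition}\label{p1}
There is a configuration with $\det F\ne0$ on a dense set, in whose charts $D$ is convex.
\end{proposition}

Let $\phi$ be a real-analytic Morse function, and let $M^*$ be the complement of its critical points. Centre coordinates at each critical point so that $h_0$ is the identity there. Near the point, both $-|x|^{-1}$ and $6\log|x|$ are subharmonic, and the Laplacian of the latter is at least $c|x|^{-2}$.

Cut off $-|x|^{-1}$, multiply it by a small constant, and near the point take its regularized maximum with $6\log|x|-C$. Multiply $h_0$ by the exponential of the result. By (\ref{conf}) we may now assume that $h_0$ vanishes to order six at the critical points, and that on $M^*$
\begin{equation}\label{strict}
h_0\cdot F_0=0,\qquad S(h_0)>c_0|\gamma|^2_{h_0},\qquad\text{where}\quad\dv(e^{iu_0}h_0)=e^{iu_0}h_0\gamma ,
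\end{equation}
for some $c_0>0$.

By Lemma \ref{std}(b) there is $g\ge0$, positive exactly on a bounded open interval containing $[-15,15]$, such that
$$g^2+g'^2\le(1+c_0)\,g\,(g''+g),\qquad \int e^{it}g\,dt=0 .$$
For the second condition we replace $g(t)$ by $g(t)+g(t+\pi)$. This preserves the first, by the Cauchy--Schwarz inequality. Fix $R$ with $\supp g\subset(2-R,R-2)$.

Let $U(X)$ be a smooth periodic function which goes monotonically from $-R$ to $R$ and back, with extrema at the points $jT$, $j\in\mathbb Z$. We require $U=\pm(X-(j+\frac12)T)$ wherever $|U|\le R-1$. For small $\eta>0$ put
$$u=u_0+U(\phi/\eta),\qquad t'=t-u_0 .$$
In $\{|t'|<R-1\}$ the graph of $u$ consists of the {\it walls} $t'=\pm(\phi-c)/\eta$, with $c=(j+\frac12)T\eta$. The {\it cells} between consecutive walls lie alternately above and below the graph. Given $R'<R$, there is a periodic $q$ with $q''=1$ on $\{U\le R'\}$. The function $\eta^2q(\phi/\eta)$ is bounded in $C^2$ and small in $C^1$, and
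\begin{equation}\label{q}
\big(\eta^2q(\phi/\eta)\big)_{z\bar z}=|\phi_z|^2+O(\eta)\qquad\text{where } U\le R' .
\end{equation}

Let $\cal C$ be the convex cone generated by the divergence-free forms, the forms $e^{iu}k$ with $k\ge0$, and the sources of curtains with convex $D$, evaluated at $u$. We shall show that $\cal C$ is dense in the smooth forms for small $\eta$. Suppose not. Then along a sequence $\eta\to0$ there are non-zero continuous real functionals $Z$ which are non-negative on $\cal C$.

For a pair $\Xi=(\Xi^+,\Xi^-)$ of potentials, smooth on $\{t\ge u\}$ and $\{t\le u\}$ respectively, put
$$Z(\Xi)=Z\big(G(\Xi^+-\Xi^-)|_{t=u}\big).$$
Let $\|\Xi\|$ be the larger of their $C^2$ norms. Let $N(E)$ be the supremum of $|Z(\Xi)|$ over pairs supported in $E$ with $\|\Xi\|\le1$, and put $N=N(M\times\bR)$. Every form is obtained from some pair, so $N>0$. For a fixed $h_1>0$, cutting off $\Xi^+=\eta^2(u-t)h_1$ shows that
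\begin{equation}\label{triv}
Z(\eta^2e^{iu}h_1)\le CN .
\end{equation}

\subsection{A local estimate}

\begin{lemma}\label{bump}
For small $\eta$, $N$ is finite and $\cal C$ has non-empty interior. Let $p$ be a point with $0\le t'(p)\le R$. There are a neighbourhood $O$ of $p$ and a compact set $E\subset\{x\in M^*,\ t'(p)-7<t'<t'(p)\}$ such that, for every $\ve>0$ and all small $\eta$,
$$N(O)\le\ve N+C_\ve N(E).$$
If $t'(p)\le7$, we may replace $N(E)$ by $Z(\eta^2e^{iu}\chi h_1)$. Here $\chi(x,t)\geq0$ is any function equal to $1$ on $E$, evaluated on the graph. The symmetric statements hold for $t'(p)\le0$.
\end{lemma}

\proof Centre coordinates at $p$. Choose the trivialization so that the two-jet of $u_0$ is a constant plus a hermitian form. By Lemma \ref{sub}, $F_0$ is indefinite. Choose the $z$-axis in a generic direction on which $F_0>0$. For small $r$ and much smaller $|w|$, we then have $\phi_z\ne0$ on $r/2\le|z|\le5r$, even if the centre is a critical point.

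Let $\delta\ll r^2$. Take $g_1$ from Lemma \ref{std}(b) on the interval of length $5$ with upper end $t_+=t(p)+\delta$. Put
$$\Phi_0=\chi_1(z)(1+|z|^2)g_1(t),$$
where $\chi_1=1$ on $|z|\le r$ and $\chi_1=0$ on $|z|\ge2r$. The first entry of $\sH\Phi_0$ is non-negative. Moreover $\sH\Phi_0\ge0$ for $|z|\le r$, strictly at $p$. The set $E_0=\supp\Phi_0\cap\{|z|\ge r\}$ lies in $\{t'\le t'(p)-cr^2\}$.

We take as barrier
$$\tau=t_++\delta(2+|z|^2)-\psi(z)+C\chi_2(z)\,\eta^2q(\phi/\eta).$$
Here $\psi\ge0$ is supported in $|z|\ge3r$ and is large on $|z|=5r$. The cutoff $\chi_2$ equals $1$ on $|z|\ge3r$ and $0$ on $|z|\le2r$. On $\supp\chi_2$ we have $\tau-u_0\le R'<R$. So for large $C$, (\ref{q}) gives $\tau_{z\bar z}\ge\delta/2$ on $\{\tau\ge u\}$.

Let $\chi_3=1$ on $E_0$, with support in a small compact neighbourhood $E$ of $E_0$. Set
$$\Phi^+=\Phi_0+\ve\,\sigma(\tau-\delta-t)+C_\ve\chi_3\,\eta^2q(\phi/\eta).$$
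The second term makes the first entry of $\sH$ positive on $E$. Up to $O(\eta)$, the third term adds $C_\ve\chi_3|\phi_z|^2$ to the last entry. Hence $\sH\Phi^+\ge0$ for large $C_\ve$ and small $\eta$. After a cutoff in $w$ this is an upper curtain.

The same construction, starting from the lower end of $\supp g_1$, gives a lower curtain $\Phi^-$ with the same $\Phi_0$. The term $\Phi_0$ cancels in the source. So the value of $Z$ on this pair is at most $C\ve N+C'_\ve N(E)$.

Near $p$ we have $\sH\Phi^\pm\ge c$, independently of $\ve$ and $\eta$. We may therefore add to $\Phi^\pm$ any $C^2$-small functions supported near $p$, of either sign, and $Z$ remains non-negative. Repeat this with $n^2$ directions for which the matrices $\be$ span the hermitian matrices. This proves the estimate. Finitely many $O$ cover $\{|t'|\le R\}$. Hence $N<\infty$, and the sum of the corresponding sources is interior to $\cal C$.

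If $t'(p)\le7$, replace $q$ in each cell by $\frac12(X-X_1(t'))(X-X_2(t'))$, where $X=X_i(t')$ are its two walls. The third term then vanishes on the graph. Its source is $e^{iu}$ times a hermitian form of size $O(\eta^2)$. This gives the last estimate, since $Z(e^{iu}k)\geq0$ for $k\geq0$. \qed

\subsection{The global estimate}

\begin{lemma}\label{main}
If $\chi\ge0$ has compact support in $\{x\in M^*,\ |t'|<15\}$, then $Z(\eta^2e^{iu}\chi h_1)=o(N)$.
\end{lemma}

\proof {\it Step 1: splitting.} Fix $\ve>0$. Multiply $h_0$ by $\chi_r^2$, where $\chi_r$ vanishes exactly on the $r$-balls about the critical points and equals $1$ outside the $2r$-balls. This produces an error $O(r^4)$ in (\ref{strict}), in a region where $|\pa\phi|^2\ge cr^2$. Next approximate the conformal class by a real-analytic one. Call the result $h$, define $\gamma$ from $h$, and put $\Xi=g(t')h$.

Let $v$ be the $(1,0)$-gradient of $\phi$ for the analytic metric. Write $h=h'+h''$, with $h'$ proportional to $v\otimes\bar v$ and $h''\db\phi=0$. At a point where $du_0=0$ put
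$$S'=\begin{pmatrix}(g''+g)h'&(g'-ig)h'\gamma\\ *&(1+c_0)g|\gamma|^2_{h'}\end{pmatrix}\ge0,\qquad S''=\sH\Xi-S' .$$
Then $S''$ is given by the same formula with $h''$ in place of $h'$, except that
$$e_0=g\big(S(h)-c_0|\gamma|_h^2\big)-g'\,h\cdot F_0$$
is added to its last entry. By (\ref{strict}) we can arrange that $e_0\ge-\ve|\pa\phi|^2_{h_1}$ everywhere, and $e_0\ge c_1$ on $\supp\chi$, with $c_1>0$ independent of $\ve$.

\smallskip
{\it Step 2: the cells.} The analytic field $iv-i\bar v$ is tangent to each level $\{\phi=c\}$. Its flow lines extend to holomorphic strips, on which $\Im z$ is the time of the flow. These strips foliate a neighbourhood of any compact part of the level in $M^*$.

We choose potentials $\Xi_c=g(t')h_c+(\phi-c)^2\Xi'_c$, tangent to this foliation and smooth in $c$, such that $\sH\Xi_c=S'$ on $\{\phi=c\}$. To do so, take $h_c=h'$ on the level. Write $(h-h_c)(\pa\phi,\db\phi)=(\phi-c)\lambda$. On the level we have
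\begin{equation}\label{match}
\pa\phi\big(\dv(h-h_c)\big)=\lambda-h''\cdot i\pa\db\phi .
\end{equation}
This is real, and we make it zero by the choice of the normal derivative of $h_c$. Since $\dv h_c$ is proportional to $v$ there, the off-diagonal entries now agree. The choice of $\Xi_c'$ matches the last entry. All these coefficients can be taken to vanish outside $O_1=\{g>0,\ \chi_r>0\}$, with $\pa_ch_c=O(\chi_r^2+\chi_r|d\chi_r|)$.

Let $\Xi_\bullet$ be the pair which equals $\Xi_c$ on the cell centred at $c=jT\eta$. We claim that, for small $\eta$,
\begin{equation}\label{cells}
Z(\Xi_\bullet)\ge-\ve N .
\end{equation}
Lift the strips to $M\times\bR$, with second coordinate $y=\Im z$. In an upper cell consider
$$Y^{-1}\big[\psi(y/Y)\,\Xi_c+\ve'\sigma(\tau-\tfrac12-t)\,\be_c\big],\qquad \tau=u_0+\tau_0(x,y/Y)+C\eta^2q(\phi/\eta).$$
Here $\be_c$ is a smooth positive rank one form tangent to the strips, and $\psi\ge0$ has integral one and support in $(-1,1)$. The function $\tau_0\le R-1$ equals $R-1$ on $\supp h\times[-1,1]$. It is less than $-R-1$ outside a compact subset of $M^*\times(-2,2)$.

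By (\ref{q}), $\tau$ is a barrier between the two adjacent maxima of $U$, with $C$ independent of $Y\ge1$. Beyond these maxima we lower $\tau$ below $u$ and take the potential to be zero. Along the strips, $\sH(\psi\,\Xi_c)\ge-C(\eta+1/Y)$. By Lemma \ref{std}(a), for fixed $\ve'$, large $Y$ and small $\eta$, we obtain a family as in Lemma \ref{fam}. So $Z$ is non-negative on its source.

The push-forward to $M$ is integration in $y$. It gives $\Xi_c$ plus a potential of $C^2$ norm at most $C\ve'$. Lower cells are treated symmetrically. Taking $\ve'$ small proves (\ref{cells}).

\smallskip
{\it Step 3: the walls.} Across the wall $t'=\pm(\phi-c)/\eta$, the jump of $\Xi_\bullet$ is $T\eta\,\dot\Xi+O(\eta^2)$, where $\dot\Xi=\pa_c\Xi_c$. We may change this jump by any smooth term of size $O(\eta^2)$, by adding that term on all cells beyond the wall. There are $O(1/\eta)$ walls, so the total change has norm $O(\eta)$. We may therefore take the source on the wall to be $\cG_c=\mp T\eta\,G(\dot\Xi)$.

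Put $\nu=v/v(\phi)$ and $B=\mp T\eta\,G(g)\,h''\wedge\bar\nu$, where $(h''\wedge\bar\nu)^{j\bar k\bar l}=h''^{j\bar k}\bar\nu^l-h''^{j\bar l}\bar\nu^k$. On the wall,
$$e^{-iu}(\db B-\cG_c)=T(g''+g)h''+\eta\,(g'-ig)\,C_1(x)+O(\eta^2).$$
On the level, $C_1(\pa\phi,\db\phi)$ is a multiple of $h''\cdot i\pa\db\phi-(\pa_ch_c)(\pa\phi,\db\phi)$. This vanishes by (\ref{match}). So the imaginary part of the term of order $\eta$ can be written as $\Im(gC_2+g'C_3)$, with complex matrices $C_i(x)$ satisfying $C_i\db\phi=0$. We remove it by subtracting from $B$ the form
$$\pm\eta^2e^{iu_0}\Big(\int_{-\infty}^{t'}e^{it}(gC_2+g'C_3)\,dt\Big)\wedge\bar\nu .$$
This is supported in the wall because $\int e^{it}g=0$. The remaining imaginary part is $O(\eta^2)$. Since $\Im(e^{-it}G(\Xi))=\Xi$, we remove it by another change of the jump.

We have obtained a hermitian form
$$k=k_0+\eta k_1+\eta^2k_2,\qquad k_0=T(g''+g)h'',\qquad k_1(\pa\phi,\db\phi)=0,$$
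with coefficients smooth in $(x,t',c,\eta)$, such that $e^{iu}k$ plus the modified source is exact. Summing over the walls and using (\ref{cells}), we find
\begin{equation}\label{Zk}
Z(e^{iu}k)\le(\ve+O(\eta))N .
\end{equation}

\smallskip
{\it Step 4: positivity.} Apply (\ref{graph}) to a single wall, divide by $T\eta$ and let $\eta\to0$. We find that $\sH\dot\Xi\,1_{\phi>c}+W\delta(\phi-c)$ is closed, where
$$TW=\begin{pmatrix}k_0&\mp k_1\db\phi\\ *&k_2(\pa\phi,\db\phi)\end{pmatrix}.$$
On the other hand, $\sH\Xi\,1_{\phi<c}+\sH\Xi_c\,1_{\phi>c}$ is closed, because $S''$ is tangent to the level. Differentiating in $c$ shows that $\sH\dot\Xi\,1_{\phi>c}+S''\delta(\phi-c)$ is closed. The difference $W-S''$ has vanishing first entry and compact support in $t$. By (\ref{closed}), $W=S''$.

Evaluating $k$ on covectors $\xi\mp\lambda\,\pa\phi/\eta$ and using Step 1, we obtain
\begin{equation}\label{kpos}
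k+2T\ve\eta^2h_1\ge c_2\,\eta^2\chi h_1
\end{equation}
on compact subsets of $O_1$, for small $\eta$, with $c_2>0$ independent of $\ve$. On approaching $\pa O_1$ we have $k_2\to0$ and
$$|k_1|^2\le C(g^2+g'^2)\chi_r^2(\chi_r+|d\chi_r|)^2=o(|k_0|).$$
So (\ref{kpos}) holds near $\pa O_1$ as well, by the Cauchy--Schwarz inequality. The lemma follows from (\ref{triv}), (\ref{Zk}) and (\ref{kpos}). \qed

\noindent{\it Proof of Proposition \ref{p1}:} Call a point null if it has a neighbourhood $O$ with $N(O)=o(N)$. Null points form an open set. By Lemmas \ref{bump} and \ref{main}, it contains $\{|t'|\le7\}$. If it contains $\{|t'|<R_1\}$ with $7\le R_1\le R$, then by Lemma \ref{bump} it contains $\{|t'|\le R_1\}$. So all of $\{|t'|\le R\}$ is null. A partition of unity gives $N=o(N)$, a contradiction.

Thus $\cal C$ is convex and dense and has interior points, so it contains every form. Let $\cG_0$ be the interior point found in Lemma \ref{bump}. The relation $-e^{iu}h_1-\cG_0\in\cal C$ gives a configuration. Replace $u$ by a nearby generic phase, for which $\det F\neq0$ on a dense set. The resulting small error is absorbed by the curtains of $\cG_0$. \qed

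\section{Deformations of configurations}

From now on a {\it source} is any smooth form $\cG(x,t)$, defined for $t$ near $u$, such that $e^{-it}\cG_t$ is hermitian. Put $A=e^{iu}h+\cG(u)$. To deform a solution of (\ref{config}) we solve
\begin{equation}\label{nl}
\Im\big[e^{-i(u+\varphi)}\big(A+\db B-\cG(u+\varphi)\big)\big]=0
\end{equation}
and take the real part as the new $h$. The linearization is
$$L(B,\varphi)=\Im(e^{-iu}\db B)-\varphi h .$$

On real $(1,1)$-forms, regarded as dual to the hermitian forms $h$, consider
$${\cal D}Y=\big(\db(e^{-iu}Y),\ h\cdot Y,\ d(h\cdot Y)\big).$$
Its symbol is injective. Indeed, a real $Y$ with $\bar\xi\wedge Y=0$ is a multiple of $i\xi\wedge\bar\xi$, which is not traceless. We call $(u,h)$ {\it regular} if $\ker{\cal D}=0$. By ellipticity this is equivalent to the estimate
$$\|Y\|_{L^2}\le C\big(\|\db(e^{-iu}Y)\|_{H^{-1}}+\|h\cdot Y\|_{L^2}\big).$$
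So regularity is open in $C^0$.

If $\db(e^{-iu}Y)=0$, then $dY=i(\db u-\pa u)\wedge Y$, and hence $F\wedge Y=0$. In general
\begin{equation}\label{FY}
F\wedge Y\ \text{ is a first order differential expression in }\ \db(e^{-iu}Y).
\end{equation}
For $n\ge3$, multiplication by a non-degenerate two-form is injective on two-forms. Therefore the configuration of Proposition \ref{p1} is regular.

We can write ${\cal D}^*{\cal D}=LL'$ with a differential operator $L'$. In the regular case $L'({\cal D}^*{\cal D})^{-1}$ is a right inverse of $L$. It gives $\db B$ and $\varphi$ by pseudodifferential operators of order zero. With $(B,\varphi)=L'Y$, equation (\ref{nl}) is an elliptic system, so its small H\"older solutions are smooth. Hodge theory also gives a pseudodifferential operator $\cal R$ of order $-1$ with $\dv{\cal R}\dv=\dv$.

\begin{lemma}\label{stab}
Let $(u,h)$ be a regular solution of (\ref{config}).

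(a) After any small smooth change of $\cG(x,t)$ there is a nearby regular solution. It depends smoothly on the change.

(b) Suppose that $(u,h)$ is a configuration. Multiply the potentials by smooth functions $0\le\chi_j(w)\le1$ which equal $1$ outside sets of small measure. Then there is a regular configuration with the new curtains. As the measures tend to zero, its phase tends to $u$ uniformly, and in $C^2$ on compact sets disjoint from the supports of the sources.
\end{lemma}

\proof Part (a) is the implicit function theorem. For (b), let $\cG'$ be the new source. Write
$$\cG'(u+\varphi)-\cG'(u)=e^{i(u+\varphi)}(k_1+ik_2),$$
where $k_1=O(\varphi)$ and $k_2=O(\varphi^2)$ are hermitian. We have
\begin{equation}\label{chi}
\dv(\chi(w)f\be)=\chi(w)f_{\bar z}\,\pa_z ,
\end{equation}
in which $\chi$ is not differentiated. Consider
$$K(\varphi)={\cal R}\dv\big(\cG'(u)-\cG(u)+ie^{i(u+\varphi)}k_2\big).$$
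As a map of the algebra $W^{1,4n}$, it is a small constant plus a quadratic term, uniformly in the $\chi_j$. The contraction principle gives a small solution of $\Im[e^{-i(u+\varphi)}(e^{iu}h+\db B-K(\varphi))]=0$. Subtracting $k_1$ from the real part gives a H\"older solution of (\ref{config}) with source $\cG'$.

This solution is uniformly close to $(u,h)$, hence regular. We approximate it by smooth solutions, by mollifying and solving (\ref{nl}) once more. Away from the sources the new $h$ is H\"older close to the old one, and the equation implies $h\cdot F=0$. The Schauder estimates give the last assertion. \qed

In particular we may {\it subdivide} a curtain. This means that we keep only the leaves in finitely many disjoint small cubes of nearly full total measure.

\section{Metrics with thin necks}

Let $(u,h)$ be a regular solution of (\ref{config}), and let $\omega$ be the metric of $h$. Suppose we are given finitely many embedded charts with disjoint closures. In each of them, suppose that one summand of $\cG$ has the form
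\begin{equation}\label{profile}
\chi(w)\Big(\int_0^\infty{\sf s}(z,w,t,s)\,s^{m-1}ds\Big)\be .
\end{equation}
Here $0\le\chi\le1$ has compact support, the {\it profile} $\sf s$ has compact support in $z\in D$ and $s\ge0$, and $e^{-it}{\sf s}_t$ is real. The data may depend on the parameter $\e$ below, provided that they converge in $C^\infty$ to regular data as $\e\to0$.

Fix a small $\beta>0$, and let $\e\to0$. Constants may depend on $\beta$, but exponents denoted by $C$ may not. Put
$$\iota=\frac1{1000n},\qquad\delta=\e^{1+\iota},\qquad\ell=\e^{\beta^{-5/6}},\qquad\kappa=\beta^{2/3}.$$
Thus $\ell^\beta$ is a very small power of $\e$, while $\ell^\kappa$ is a very large one. We write $\Lambda$ for any quantity bounded by $\ell^{-C\beta}$.

We select points $w_0$ of the lattice $\e\,\mathbb Z^{2m}$ as follows. On each lattice line parallel to the first real axis, select a point whenever the integer part of the partial sum of $\chi$ increases. All lattice points with $\chi=1$ are selected. Near each selected point put
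$$y=(w-w_0)/\delta,\qquad s=|y|^2/\ell^2,\qquad r=\big(\ell^{2\chi_1(z)}+|y|^2\big)^{1/2}.$$
Here $0\le\chi_1\le1$ equals $1$ near $\bar D$ and has slightly larger support. Define $\cG_\e$ by replacing (\ref{profile}) with
$$\sum_{w_0}\frac{(m-1)!}{\pi^m}\Big(\frac{\e}{\delta\ell}\Big)^{2m}{\sf s}(z,w_0,t,s)\,\be .$$

Let $\chi_2(z,y)$ be a cutoff supported in the {\it neck} $|y|<1$, and equal to $1$ for $z\in\supp\chi_1$, $|y|\le\frac12$. With a small fixed $c>0$ put
$$\omega_\e=\omega+i\pa\db\psi,\qquad\psi=c\,\delta^2\sum_{w_0}\chi_2\,r^{2\beta}.$$
In the necks this metric is uniformly equivalent to $|dz|^2+r^{2\beta-2}|dw|^2$. It has bounded geometry at the scale $\e^2$. In its norm $|d\psi|\le C\delta$ and $|d\omega_\e|\le C$. Let $h_\e$ represent $\omega_\e^{n-1}$.

We use the following weighted estimates. Outside the necks, $\cO(\lambda)$ means bounded by a constant times $\lambda$, together with all iterated derivatives by the fields $\delta\,\pa/\pa x$ in any direction and by $\pa_z,\pa_{\bar z}$. The last two fields are cut off inside the charts, away from the necks. In a neck we use derivatives by $\pa_z,\pa_{\bar z},r\pa_y,r\pa_{\bar y}$, and we make two changes:
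\begin{itemize}
\item for a matrix entry with $j$ indices in the $z$-direction, $j=0,1,2$, the bound is multiplied by $r^{2-2m-j}$;
\item Lie derivatives along the rotations $U(m)$ of $y$ must satisfy the same bounds with an extra factor $r^\kappa$.
\end{itemize}
A form which is $\cO(\lambda)$ has $\omega_\e$-norm at most $C\Lambda\lambda$.

\begin{proposition}\label{p2}
For every $N$ there are a divergence-free form $A_\e$ and a phase $u_\e=u+\cO(\e^{1/2})$ such that $e^{-iu_\e}(A_\e-\cG_\e(u_\e))$ has real part $h_\e+\cO(\e^{1/2})$ and imaginary part $\cO(\e^N)$.
\end{proposition}

\proof {\it First approximation.} We show that $e^{iu}(h_\e-h)$ and $\cG_\e(u)-\cG(u)$ differ from divergence-free forms by $\cO(\e^{2/3})$. For the first, write $\omega_\e^{n-1}-\omega^{n-1}=i\pa\db\psi\wedge\Theta$ and use $-\db(e^{iu}i\pa\psi\wedge\Theta)$.

For the second, compare each term of $\cG_\e$ with a radial bump on $|y|\le1$ of the same integral in $w$. The difference is $(\pa_{\bar y_b}f^b)\be$, where $f^b$ is a radial field supported in the neck, of size $\e^{-2m\iota}r^{1-2m}$. It becomes divergence-free on subtracting $\delta f^b_{\bar z}\,\pa_z\otimes\pa_{\bar w_b}$.

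Let $f\be$ be the difference between the bumps and (\ref{profile}). Spread the bumps to the scale $\e$, and sum by parts along the lattice lines. This writes $f$ as a sum of terms $\cO(\e^{3/4})$ and their first derivatives, with no weights in the necks. Hence ${\cal R}\dv(f\be)={\cal R}(f_{\bar z}\pa_z)=\cO(\e^{2/3})$.

Here we used that an operator of order zero preserves the unweighted estimates, up to an arbitrarily small power of $\e$. This is because it is bounded on H\"older spaces, as are its iterated commutators with fixed vector fields.

\smallskip
{\it The linear problem.} Given a hermitian $k=\cO(1)$, we shall find $\db B,\varphi=\cO(\Lambda)$ with
\begin{equation}\label{lin}
\Im(e^{-iu}\db B)-\varphi h_\e=k+\cO(\e^\iota).
\end{equation}
Apply the right inverse of $L$ to the part of $k$ away from $\supp\chi_2$. The resulting error $\varphi(h_\e-h)$ lies in $\supp\chi_2$. So we may assume that $k$ is supported in $|y|\le2$ around one neck, with compact support in $z$. We now work on each fibre $\bC^m$ with $z$ fixed.

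For $|y|\le\e^{-\iota}$, up to $\cO(\e^{1/2})$, the block $h_\e^{a\bar b}$ is a positive function of $z$ times the cofactor matrix of the K\"ahler metric
$$g=g_0(z)+c\,i\pa\db_y(\chi_2r^{2\beta}).$$
Here $g_0$ is the Schur complement of $\omega_{z\bar z}$ in $\omega(z,w_0)$. Call this model block $K$. It is divergence-free in $y$. We solve
\begin{equation}\label{scal}
K^{a\bar b}\varphi_{a\bar b}=-\pa_a\pa_{\bar b}k^{a\bar b}.
\end{equation}

The metric $g$ is uniformly bi-Lipschitz to the Euclidean metric, by the map which is $r^{\beta-1}y$ in the neck. So its Green function has the Euclidean bounds \cite{LSW}. Suppose that $f$ is bounded by $r^{-2\beta}$ for $|y|\le1$ and by $r^{-7/2}$ outside. Then the decaying solution of $\Delta_g\varphi=f$ is bounded by $C|\log\e|(1+r)^{-3/2}$. Scaled Schauder estimates give the $y$-derivatives. Differentiating the equation gives the $z$-derivatives, with only logarithmic losses.

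We next check the factor $r^\kappa$. It is needed only where $r$ is small, and there $g$ differs from the radial metric $g'=c\,i\pa\db r^{2\beta}$ by a relative error $O(r)$. So a rotation derivative $\varphi'$ of $\varphi$ satisfies $|\Delta_{g'}\varphi'|\le C\Lambda r^{\kappa-2\beta}$. It has mean zero on the spheres $|y|={\rm const}$. With constants independent of $\beta$, these spheres have first eigenvalue at least $c'\beta^{-1}r^{-2\beta}$, whereas
$$\Delta_{g'}r^\kappa\le C'(\kappa^2\beta^{-2}+\kappa\beta^{-1})\,r^{\kappa-2\beta}.$$
Since $\kappa^2\ll\beta$, the maximum principle bounds the spherical $L^2$ means of $\varphi'$ by $C\Lambda r^\kappa$. Local estimates give pointwise bounds, and the $z$-derivatives are treated in the same way. Thus $\varphi=\cO(\Lambda)$.

Put $H=k+\varphi h_\e$, using $K$ for the fibre block, and let the index $1$ denote $z$. By (\ref{scal}), $\pa_a\pa_{\bar b}H^{a\bar b}=0$. We define $A$ with $\Im A=H$ by
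$$A^{1\bar1}=iH^{1\bar1},\qquad A^{a\bar1}=2iH^{a\bar1},\qquad A^{1\bar b}=0,\qquad (A^{a\bar b})=i(1+\Pi)(H^{a\bar b})(1-\Pi).$$
Here $\Pi$ is the Fourier multiplier which projects onto the complex line of the frequency, so that $\Pi H\Pi=0$. The last block is divergence-free. Hence $A^{j\bar k}=\pa_{\bar y_b}B_0^{j\bar k\bar b}$, where $B_0$ is obtained from $H$ by convolution with $U(m)$-equivariant kernels, homogeneous of degree $1-2m$.

These convolutions take the weight $r^{-d}$ to $r^{1-d}$ for $1<d\le2m$, with at most a logarithmic loss. This range includes all our weights, with or without $r^\kappa$, and the weight $r^{-3/2}$ at infinity. Take $B=\delta e^{iu}B_0$, and cut off $B$ and $\varphi$ at $|y|\sim\e^{-\iota}/4$. Derivatives in $z$ or of $u$ contribute $\cO(\Lambda\delta)$. The cutoff contributes $\cO(\Lambda\e^{3\iota/2})$. This proves (\ref{lin}) for small $\beta$.

\smallskip
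{\it Iteration.} Apply (\ref{lin}) repeatedly to (\ref{nl}), starting from the error $\cO(\e^{2/3})$. The true linearization differs from (\ref{lin}) by $\cO(\e^{1/2})$. The coefficients of the quadratic terms are $\cO(\Lambda\e^{-2m\iota})$. So every step gains a factor $\e^\iota$, and finitely many steps suffice. \qed

We now pass to exact solutions. Norms refer to $\omega_\e$. A quantity is {\it moderate} if it is $O(\e^{-C})$ with $C$ independent of $\beta$. It is {\it negligible} if it is $O(\e^N)$, where $N$ can be made as large as we wish by taking $\beta$ small and iterating far enough in Proposition \ref{p2}. For example, $\ell^\kappa$ is negligible.

\begin{proposition}\label{p3}
Let $u'$ be a phase, $h'>0$, $A'$ a divergence-free form, $\cG'$ a source and ${\cal K}\subset M$ a set, all depending on $\e$. Let $\gamma\in(0,1)$, possibly depending on $\beta$. Assume the following.
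\begin{itemize}
\item[(a)] $u'$, $h'$ and $h'^{-1}$ are moderate in $C^4$. The first four $t$-derivatives of $\cG'$ are moderate in $C^\gamma$, for $t$ within a fixed distance of $u'$. The form $A'-e^{iu'}h'-\cG'(u')$ is negligible in $C^\gamma$.
\item[(b)] Outside $\cal K$, the quantities $u'-u$, $\delta|du'|$ and $|h'-h_\e|$ tend to zero uniformly.
\item[(c)] Every point within $\e^2$ of $\cal K$ is within $\e^{C_1}$ of a point where $|\det i\pa\db u'|\ge\e^{C_2}$. Here $C_1$ is sufficiently large in terms of the moderate bounds in (a).
\end{itemize}
Then, for small $\beta$ and then small $\e$, equation (\ref{config}) with source $\cG'$ has a smooth regular solution with phase $u'+o(1)$.
\end{proposition}

\proof Form $\cal D$ with $(u',h')$. It suffices to show that the least eigenvalue of ${\cal D}^*{\cal D}$ is at least $\e^C$. Indeed, the Schauder estimates then give a moderate inverse $C^\gamma\to C^{2,\gamma}$, and (\ref{nl}) is solved by contraction.

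Suppose that along a sequence the eigenvalue is smaller than a sufficiently high power of $\e$. Let $Y$ be an eigenform with $\|Y\|_{L^2}=1$. It is moderate in $C^3$. By interpolation, ${\cal D}Y$ is bounded in $C^1$ by a high power of $\e$. By (\ref{FY}), the same is true of $Y$ at the points given by (c). By the gradient bound, it is then true on the $\e^2$-neighbourhood of $\cal K$.

We cut off $Y$ in that neighbourhood. We may now assume that $Y$ vanishes on $\cal K$, that $\|Y\|_{L^2}\to1$, and that $\db(e^{-iu'}Y)$ and $h'\cdot Y$ tend to zero in $L^2$. By (b), ${\rm tr}_{\omega_\e}Y\to0$ in $L^2$.

The pointwise identity $n(n-1)Y^2\wedge\omega_\e^{n-2}=(({\rm tr}\,Y)^2-|Y|^2)\,\omega_\e^n$ shows that $\int Y^2\wedge\omega_\e^{n-2}$ stays away from zero. The form $\omega_\e^{n-2}-\omega^{n-2}$ is divisible by $i\pa\db\psi$, and $|d\psi|(1+|du'|)\to0$ on $\supp Y$. Integrating by parts once, we conclude that
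\begin{equation}\label{away}
\int Y^2\wedge\omega^{n-2}\quad\text{stays away from zero.}
\end{equation}

We now pass to the fixed metric $\omega$. Since $m\ge2$, two-forms satisfy $|\cdot|_\omega^2\,\omega^n\le C|\cdot|^2_{\omega_\e}\omega_\e^n$. Three-forms satisfy the same inequality with an extra factor $r^2$ on the left in the necks. So $Y$ is bounded in $L^2(\omega)$. By Hardy's inequality in $\bC^m$, $\db(e^{-iu'}Y)\to0$ in $H^{-1}(\omega)$. By (b), the same holds with $u$ in place of $u'$.

The volume of the necks tends to zero, so any weak limit of $Y$ is traceless. It therefore lies in the kernel of $\cal D$ for $(u,h)$, and vanishes by regularity. Thus $Y\rightharpoonup0$ in $L^2$ and $dY\to0$ in $H^{-1}$. The div-curl lemma \cite{Mu} gives $\int Y^2\wedge\omega^{n-2}\to0$, contradicting (\ref{away}). \qed

\section{Separation of the curtains}

\begin{proposition}\label{p4}
There is a regular configuration whose charts are embedded with disjoint closures, such that $u_{z\bar z}>0$ on the edges of the upper curtains and $u_{z\bar z}<0$ on the edges of the lower ones.
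\end{proposition}

\proof We start from Proposition \ref{p1}. All the changes of $u$ below are arbitrarily small in $C^0$.

\smallskip
{\it Step 1: embedded charts.} In a chart, the pairs of distinct points with the same image form a complex manifold of dimension $n$. The lines $w=w_0+pz$ form a family of dimension $2m>n$. So almost every line is mapped injectively. By Lemma \ref{stab}(a), after a small shear almost every leaf is embedded. Leaves near an embedded leaf form an embedded chart. So after subdivision all the charts are embedded.

\smallskip
{\it Step 2: disjoint charts.} We treat the curtains one at a time. Apply Proposition \ref{p2} to one of them, with $\chi=1$ on its support and with profile $G(\Phi)p(s)$. Here $p\ge0$ is supported in $[0,1]$ and $\int ps^{m-1}ds=1$. The new source is that of finitely many curtains with charts $D\times\{s<2\}$.

From each curtain not yet treated, we remove the leaves which meet the closures of these charts. A covering by balls of radius $\delta\ell$ gives a cutoff $\chi'(w)$ which does this and satisfies
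$$|d\chi'|\le C/(\delta\ell),\qquad |\{\chi'\ne1\}|\le C\e^{-2m}(\delta\ell)^{2m-2}\le\e^{-C}\ell^2 .$$

We check that the error so produced is negligible in $C^\gamma$, for $\gamma=\beta^{5/6}$. The function $\chi'$ is moderate in $C^\gamma$, because $\ell^{-\gamma}=\e^{-1}$. Put $r_1=\ell^{1/4n}$. Using a cutoff in $r/r_1$, split the source of that curtain at $u_\e$ as $\cG_1+\cG_2$, with $\cG_1$ supported in $r\le2r_1$ and $\cG_2=0$ for $r\le r_1$.

The form $\cG_1$ is bounded in the fixed metric, while $h_\e\ge cr_1^{-1}h$ on its support. So it is negligible. The Euclidean gradient of $\cG_2$ is at most $\e^{-C}r_1^{-1}$. By (\ref{chi}), the form $K={\cal R}\dv((1-\chi')\cG_2)$ has norm at most $\e^{-C}r_1^{-1}\ell^{2/4n}=\e^{-C}r_1$ in $W^{1,4n}(\omega)$. So it is negligible too.

We add the divergence-free forms $K-(1-\chi')\cG_2$ to $A_\e$, and apply Proposition \ref{p3} with ${\cal K}=\emptyset$. The charts produced at later stages lie arbitrarily close to retained leaves. Hence at the end all the charts have disjoint closures.

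\smallskip
{\it Step 3: $F\ne0$ on the edges.} The charts are now very thin in $w$. So each source is supported in a product of a compact subset of $D$ and a smaller closed ball, and this product misses the edge. The complement $M_0$ of these products is connected and contains the edges.

On $M_0$ the form $F$ is closed and traceless, so $|d^*F|\le C|F|$. Suppose that it vanishes on an open subset of $M_0$. Then it vanishes on $M_0$, by unique continuation \cite{AKS}. But a closed real $(1,1)$-form with compact support in a convex domain of $\bC^n$ is $i\pa\db$ of a function with compact support. This contradicts $[a]\neq0$. Hence $F\ne0$ on a dense subset of $M_0$.

Suppose that $c^{j\bar k}\varphi_{j\bar k}(x_0)=0$ for all $(B,\varphi)\in\ker L$, where $x_0\in M_0$. Since $L$ is onto, there is a current $Y$ with $\db(e^{-iu}Y)=0$ and $h\cdot Y=c^{j\bar k}\pa_j\pa_{\bar k}\delta_{x_0}$. Centre coordinates at $x_0$, with $h(x_0)$ the identity.

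If $c$ has a non-zero traceless part $c_0$, then by ellipticity the leading singularity of $Y$ is a non-zero multiple of $i\pa\db(c_0(x,\bar x)|x|^{-2n-2})$. Let $\lambda_1>0$ be the largest of the eigenvalues $\lambda_j$ of $c_0$. At the corresponding unit eigenvector this form has eigenvalues $n^2\lambda_1$ and $\lambda_j-(n+1)\lambda_1$, $j>1$. So $Y$ is non-degenerate on an open subset of $M_0$. There $F=0$ by (\ref{FY}), which is impossible.

Thus $i\pa\db\varphi(x_0)$ ranges over a space of dimension at least $n^2-1>2n$. The implicit function theorem gives families of solutions tangent to any finite-dimensional subspace of $\ker L$. By Sard's theorem we may assume that $F\ne0$ near the edges. Being traceless, $F$ is indefinite there.

\smallskip
{\it Step 4: turning the leaves.} Consider a leaf $w=w_0$ of an upper curtain. After lowering $\tau$ slightly, its edge is a regular level set. Approximate each component by a real-analytic curve $|\zeta|=1$. Here $\zeta$ is a holomorphic coordinate near the curve, with $\{\tau>u\}$ on the side $|\zeta|<1$.

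The vectors on which $F$ is positive form a connected open set. So along the curve there is an analytic field $V$, nowhere tangent to the leaf, with $F(V,\bar V)>0$. Extend $\zeta$ off the leaf so that $d\zeta(V)=0$. Multiply $V$ by a large constant, so that $F$ is positive on $\pa_\zeta+e^{i\vartheta}V$ for all real $\vartheta$.

This persists for $w$ near $w_0$. We subdivide accordingly, using the $C^2$ statement of Lemma \ref{stab}(b). After a $C^2$-small change of $\tau$, the edge is exactly the union of the sets $|\zeta|=1$, and $\tau-u$ vanishes there to first order.

For large $N$, consider on $|\zeta|\le1+1/N$ the shear
$$(\zeta,w)\mapsto\big(\zeta,\ w+N^{-1}\zeta^NV(\zeta)\big).$$
It is exponentially close to the identity on compact subsets of $|\zeta|<1$. Cut it off there and solve a $\db$-equation on the chart. We obtain a holomorphic embedding $\Sigma_N$ of a neighbourhood of $\{\tau\ge u\}$. It is uniformly close to the identity, and exponentially close on the support of the source.

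Near the edge,
$$u\circ\Sigma_N=u+2N^{-1}\Re(\zeta^NVu)+O(N^{-2}).$$
Choose $p$, holomorphic in $\zeta$, within $\ve$ of $2Vu$ on $|\zeta|=1$. Add $N^{-1}\Re(\zeta^Np)$ to $\tau$, extended in the same way to a function harmonic on the leaves.

The new edge lies in $\big||\zeta|-1\big|\le C\ve/N$. There the new leaves have tangent $\pa_\zeta+\zeta^{N-1}V+O(1/N)$, on which $F>0$ if $\ve$ is small. Keeping $\Phi$, we obtain a curtain whose source has changed by an exponentially small amount. Lemma \ref{stab}(a) restores the equation and preserves the inequality on the edge. A final subdivision makes the charts products again. \qed

\section{Removal of the curtains}

\subsection{$U(m)$-invariant solutions}

On $\bC\times\bC^m$, with $s=|y|^2$, consider a phase $U(z,s)$ and a hermitian form
$$h^{1\bar1}=P,\qquad h^{a\bar1}=Qy^a,\qquad h^{a\bar b}=(\mu-sl)\delta^{ab}+l\,y^a\bar y^b ,$$
whose coefficients are smooth functions of $(z,s)$. Put
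$$\Gamma=\int_0^se^{iU}Ps^{m-1}ds,\qquad \rho+ij=e^{-iU}\pa_{\bar z}(e^{iU}Q),$$
with $\rho$ and $j$ real. Equation (\ref{eq}) is equivalent to
\begin{equation}\label{rad}
s^me^{iU}\bar Q=-\Gamma_{\bar z},\qquad \mu U_s=-j,\qquad (m-1)l=-\mu_s-\rho .
\end{equation}
So any $U,P$ with $U_s<0$ and $P>0$ determine a smooth solution. It is positive definite if and only if
\begin{gather}
j>0,\qquad Pj>s|U_s||Q|^2,\label{P1}\\
m-1+s\mu_s/\mu+s\rho/\mu>0.\label{P2}
\end{gather}

For fixed $U$, (\ref{P1}) expresses the positivity of a matrix which is linear in $P$. We record three cases, all obtained from (\ref{rad}).
\begin{itemize}
\item At $s=0$ we have $j=PU_{z\bar z}/m$.
\item If $U=u(z)$, then $s^mj=u_{z\bar z}\int_0^sPs^{m-1}ds$.
\item Suppose that $\Phi$ vanishes for $t$ near $U(z,0)$, and that $s^{m-1}P=|U_s|(\Phi_{tt}+\Phi)(z,U)$. Then $\Gamma=G(\Phi)(z,U)$. At a point where $U_z=0$ we have $s^m\bar Q=(\pa_t-i)\Phi_{\bar z}$ and $s^mj=\Phi_{z\bar z}$. So (\ref{P1}) becomes $\sH\Phi>0$.
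\end{itemize}

\subsection{A model for a curtain}

Take an upper curtain from Proposition \ref{p4}, and regard $w\in\bar\bB$ as a parameter. Choose $d>0$ so that $u_{z\bar z},\tau_{z\bar z}>0$ on $\{|\tau-u|\le6d\}$, and so that $\Omega=\{\tau-u\ge-6d\}$ misses $\pa D$.

Let $\vartheta_0=\lambda(\tau-u)$, where $\lambda$ is smooth and convex, vanishes exactly on $(-\infty,-d]$, and is the identity on $[d,\infty)$. Then $u+\vartheta_0\ge\tau$, and $(u+\vartheta_0)_{z\bar z}>0$ on $\Omega$. Where $\vartheta_0$ is small, so are its derivatives. Take a cutoff $\chi_0$ equal to $1$ on $\{\tau-u\ge-2d\}$. Take another, $\hat\chi$, equal to $1$ on $\supp\chi_0$ and supported in $\{\tau-u>-4d\}$.

Let $W(s)$ be smooth and convex, with $W(0)=1$, $W'<0$ on $[0,1)$ and $W=0$ on $[1,\infty)$. Let $p(s)\ge0$ be positive on $[0,1]$, with compact support. Define
\begin{equation}\label{model}
\begin{gathered}
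U_*=u+\vartheta_0W,\qquad P_*=\ve_0\chi_0p+s^{1-m}|\pa_sU_*|\,(\tilde\Phi_{tt}+\tilde\Phi)(U_*),\\
\tilde\Phi=\Phi+\ve_0K\sigma(u+\vartheta_0-d'-t).
\end{gathered}
\end{equation}

We choose the constants as follows. By the first two cases above, the pair $(U_*,p)$ has $j>0$, and satisfies (\ref{P1}) for $s\le1$, on the part of $\Omega$ where $\vartheta_0(1-W)\le2d'$, provided that $d'$ is small. On the rest, Lemma \ref{std}(a) and the third case apply to the term containing $K$. Its contribution to $j$ is positive, and its matrix is positive definite for $s<1$. At $s=1$ the missing positivity is supplied by $p(1)>0$. The contribution of $\Phi$ is semipositive.

Hence, for large $K$ and every $\ve_0>0$, the model (\ref{model}) has $j>0$ on $\{\chi_0=1\}$, and satisfies (\ref{P1}) there for $s\le1$.

The integral $\int e^{iU_*}P_*s^{m-1}ds$ equals $G(\Phi)(u)+\ve_0e^{iu}f$, with $f$ independent of $u$ once $\vartheta_0$ and $\chi_0$ are fixed. Let $\chi(w)$ be a cutoff equal to $1$ on the support of $\Phi$. We add $\ve_0\chi e^{it}f\be$ to the source and apply Lemma \ref{stab}(a). For small $\ve_0$ the above inequalities persist, and the source is now $\chi\,\be\int e^{iU_*}P_*s^{m-1}ds$.

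Next we arrange (\ref{P2}). Put $x=\log s$. On $\{\chi_0=1,\ s<1\}$ consider
$$X=\pa_x\log\big(s^mj/|W_x|\big)-\vartheta_0|W_x||\rho|/j .$$
Where $\vartheta_0>0$, this is a lower bound for the left side of (\ref{P2}). It tends to $m-1$ as $s\to0$, and it is bounded below because $W$ is convex.

Pull back $W$ and $ps^{m-1}ds$ by a concave diffeomorphism $\psi(x)$ with $\psi(0)=0$ and $\psi'=1$ near $-\infty$. This preserves the source, (\ref{P1}), and the inequality $\pa_x\log|W_x|\le1$. It replaces $X$ by $\psi'\cdot(X+(1/\psi')')$. Taking $(1/\psi')'$ large on the range where $X\le\frac12$, we obtain
\begin{equation}\label{X}
X\ge c>0 .
\end{equation}
Fix $s_1>1$ with $\supp p\subset[0,s_1)$.

\subsection{Gluing}

\begin{proposition}\label{p5}
Equation (\ref{eq}) has a smooth solution.
\end{proposition}

\proof We apply section six to all the charts at once. In a neck, replace $y$ by $y/\ell$, and normalize forms so that the source is ${\sf s}\,\be$. For $z\in D$ and bounded $s$, the form $h_\e$ is radial up to a negligible error. Its leading coefficients are
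$$P=\nu P_0,\qquad \mu=\nu(\delta\ell^\beta)^{-2}\mu_0,\qquad\text{where}\quad\nu=(\delta\ell^\beta/\e)^{2m}\ge\e^{1/400}.$$
Up to positive factors independent of $s$, we have $\int_0^sP_0s^{m-1}ds=(s(1+s)^{\beta-1})^m$ and $\mu_0=(1+s)^{(\beta-1)(m-1)}$. Therefore
\begin{equation}\label{cap}
m-1+s\mu_0'/\mu_0\ge\beta,\qquad\qquad \pa_x\log\int_0^sP_0s^{m-1}ds\ge1+\beta\quad(s\le1).
\end{equation}

Put $\vartheta=\vartheta_0+\e^{1/4}\hat\chi$. In (\ref{model}), redefine $U_*=u+\vartheta W$ and add $\nu P_0$ to $P_*$. We use the profile
$${\sf s}=e^{iU_*}P_*-e^{iu}\nu P_0 .$$
Its integral tends smoothly to the previous one. So by Lemma \ref{stab}(a) we may assume that $(u,h)$, now depending on $\e$, solves the equation with this source. We then regard $\sf s$ as independent of $t$, and apply Proposition \ref{p2}.

For bounded $s$, the form $A_\e$ differs from its $U(m)$-average by a negligible divergence-free form, because of the factor $r^\kappa$. On the product of $D$ with a ball this difference is $\db B$, with $B$ negligible on compact subsets. Cutting off $B$, we may assume that $A_\e$ is invariant on $\Omega\times\{s\le s_1+3\}$.

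Write its first entry as $e^{iU_\e}P_\e+{\sf s}$. Then $U_\e-u_\e$ is negligible, and
$$U_\e=u+O(\e^{1/2}),\qquad P_\e=\nu P_0+O(\e^{1/2}),\qquad \mu_\e=\nu(\delta\ell^\beta)^{-2}(\mu_0+o(1)),$$
with all derivatives. Up to negligible errors, (\ref{rad}) holds for these quantities, with $\Gamma_\e=\int_0^s(e^{iU_\e}P_\e+{\sf s})s^{m-1}ds$. Let $j_\e$ be computed from $(U_\e,\Gamma_\e)$.

Take a narrow bump $p_1$ supported in $(0,1)$, and put
$$U=U_\e+\vartheta W+\hat\chi\lambda_1(z)p_1,\qquad P=P_\e+P_*-\nu P_0+\hat\chi\lambda_2(z)p_1 .$$
We choose real $\lambda_1,\lambda_2$ so that $\Gamma=\Gamma_\e$ at $s=s_1$. At $\lambda=0$ the defect is $\hat\chi\cdot O(\e^{1/2})$. After division by $\hat\chi$, its derivatives in $\lambda$ are $i\int e^{iU}Pp_1s^{m-1}ds$ and $\int e^{iU}p_1s^{m-1}ds$. These are independent over $\bR$, and the inverse matrix is $O(\nu^{-1})$.

So there is a solution with $\lambda=O(\e^{1/3})$ in $C^6$ and with moderate higher derivatives. Where $\hat\chi=0$ or $s\ge s_1$, we have $(U,\Gamma)=(U_\e,\Gamma_\e)$.

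We claim that $(U,P)$ defines a positive solution of (\ref{rad}) on $\Omega\times\{s\le s_1+3\}$. Where $\chi_0=1$, the data converge in $C^6$ to the model of the previous subsection. Where $\vartheta_0=0$, we have
\begin{equation}\label{jout}
j=u_{z\bar z}\,s^{-m}\int_0^s(\ve_0\chi_0p+\nu P_0)s^{m-1}ds+O(\e^{1/4})
\end{equation}
in $C^1$. Hence $j\ge c\nu$ and $P\ge c\nu$ everywhere. Condition (\ref{P1}) holds on $\{\chi_0=1,\ s\le1\}$ by continuity. It holds elsewhere because there $|U_s|\le C\e^{1/4}\ll\nu^2$.

Fix a small $c_1>0$. Where $\vartheta_0|W'|\ge c_1$, both $U_s<0$ and (\ref{P2}) follow from (\ref{X}) by continuity.

Where $\vartheta_0|W'|<c_1$, the function $\vartheta_0W$ is small with its derivatives. So $j_\e/j$ is close to $1$, together with its first $s$-derivative. In particular $\pa_sU_\e$, which equals $-j_\e/\mu_\e$ up to a negligible error, is negative. Hence $U_s<0$, and
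$$\frac1\mu=\frac1{\mu_1}+\frac1{\mu_2},\qquad \mu_1=\frac{j}{|\pa_sU_\e|},\qquad \mu_2=\frac j{|\vartheta W'+\hat\chi\lambda_1p_1'|}.$$
The second term is absent where $\vartheta W'=0$.

Each $\mu_i$ satisfies $m-1+s\,\pa_s\log\mu_i\ge c$, with $c>0$ independent of $c_1$. For $\mu_1$ this follows from (\ref{cap}). For $\mu_2$ it follows from (\ref{X}) where $\chi_0=1$. Elsewhere it follows from (\ref{jout}), since the two summands there satisfy it by (\ref{X}) and (\ref{cap}) respectively.

Now $\pa_s\log\mu$ is a convex combination of the $\pa_s\log\mu_i$. Also $|\rho|/\mu=|\rho U_s|/j\le Cc_1+o(1)$. So (\ref{P2}) holds if $c_1$ is small. This proves the claim. The solution, its inverse and $1/U_s$ are moderate.

Let $\cal K$ be the union over all necks of the sets $\{\tau-u\ge-4d,\ s\le s_1\}$. It contains the support of the source. Outside $\cal K$ the new solution has the same first row as $A_\e$, and its other rows differ negligibly.

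Near the boundary of $\Omega\times\{s\le s_1+3\}$ we interpolate between the two forms. We cut off the differences of the complex coefficients corresponding to $e^{iU}Q$ and $e^{iU}\mu$, and determine the coefficient of $y^a\bar y^b$ from the vanishing of the divergence. We also interpolate between $U$ and $u_\e$. This gives $A',u',h'$ satisfying (a) and (b) of Proposition \ref{p3}, with $\cG'=0$.

It remains to arrange (c). For a radial phase,
$$\det i\pa\db U=U_s^{m-1}\big(U_{z\bar z}(U_s+sU_{ss})-s|U_{zs}|^2\big).$$
Let $\varrho$ be a high power of $\e$. In the $(z,s)$-space take disjoint $\varrho$-balls which miss $s=0$, and whose centres are $10\varrho$-dense in a fixed neighbourhood of $\cal K$. In the ball with centre $(z_0,s_0)$, replace $(U,\Gamma)(z,s)$ by $(U,\Gamma)(z,s+e)$. Here $e$ is a cutoff of
$$\lambda\varrho^{20}\big(|z-z_0|^2+(s-s_0)^2\big),\qquad\lambda\in\{-1,0,1\}.$$

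By (\ref{rad}) this is again an exact solution, unchanged outside the ball. The change is small in $C^4$, so (a) and (b) are unaffected. At the centre the determinant is a quadratic polynomial in $\lambda$, with leading coefficient $2s_0U_s^{m+1}\varrho^{40}$. So for one of the three values of $\lambda$ it is at least $\e^{C_2}$ in absolute value. Proposition \ref{p3} now gives a solution of (\ref{eq}). \qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}

The necessity of (\ref{cond}) was shown in section two. Conversely, Proposition \ref{p5} gives a real function $u$ and a form $\Psi>0$ with $\db\Psi=-(\alpha+i\db u)\wedge\Psi$. The metric with $\omega^{n-1}=\Psi$ has $\theta^{0,1}=-\alpha-i\db u$. This proves Theorem \ref{t2}.

Suppose that $\omega$ is CYT. By (\ref{ric}), $\alpha=-\theta^{0,1}$ is $\db$-closed and admissible. The form $a=-\frac12d\theta$ is traceless. If $[a]=0$, then $a=0$ by the maximum principle, and (i) holds. Otherwise (ii) holds, by Theorem \ref{t2} and (\ref{total}).

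Conversely, in either case there is a metric for which $\theta^{0,1}+\alpha$ is $\db$-exact. By (\ref{ric}), its Bismut--Ricci form is $i\pa\db f$ for a real function $f$. As in \cite{GIP}, the conformal factor $e^{-f/(n-2)}$ makes it CYT. \qed

\section{Examples}

{\bf Example 1. Balanced manifolds.} Suppose that $b_1(M)=0$. If $\Re(c\,d\alpha)=i\pa\db\psi$ for some $c\in\bC^*$ and real $\psi$, then $\Re(c\alpha-i\db\psi)$ is closed. It is therefore exact, and $\alpha$ is $\db$-exact. So either $\alpha$ is $\db$-exact, or $[a]$ and $[b]$ are linearly independent. This justifies the form of the criterion given in the introduction.

Now let $\Psi$ be balanced and $\alpha$ admissible. If $[b]=0$, then (i) holds with $\alpha=0$. Otherwise there is a real $\pa\db$-closed $\dot\Psi$ with $\int a\wedge\dot\Psi=0$ and $\int b\wedge\dot\Psi=1$. The forms $a$ and $b$ are exact, so $I(\Psi+t\dot\Psi)=t+O(t^2)$. Hence (ii) holds for small $t>0$. This proves Corollary \ref{c1}.

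\medskip\noindent
{\bf Example 2. $S^3\times S^3$.} Let $\eta_1,\eta_2$ be the Hopf connection forms, normalized so that $d\eta_j$ is half the Ricci form of the $j$-th factor of $\mathbb P^1\times\mathbb P^1$. For real $x\ne y$, declare $\alpha=x\eta_1+y\eta_2-i(\eta_1+\eta_2)$ to be of type $(0,1)$. This defines a Calabi--Eckmann structure for which $\alpha$ is admissible, with $a=x\,d\eta_1+y\,d\eta_2$.

If $xy\ge0$, then $a$ is semidefinite and non-zero, so there is no CYT metric, invariant or not. If $xy<0$, an invariant metric with $a$ traceless and small fibres satisfies (ii). This agrees with the results on invariant metrics in \cite{La,MR}.

\medskip\noindent
{\bf Example 3. The six-sphere.} We use the following facts from the main theorem and section five of \cite{Vi}. The threefolds $M\cong S^6$ constructed there have a holomorphic map $\pi:M\to\mathbb P^1$ with connected fibres. Its smooth fibres $T$ are complex tori, $K_M=\pi^*\cO_{\mathbb P^1}(-1)$, and the monodromy invariant part of $H^1(T,\bR)$ has dimension one. We shall verify (\ref{cond}).

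Choose an admissible $\alpha$ with $b=\pi^*\omega_0$, where $\omega_0>0$. The class $\xi=[\Im\alpha|_T]$ is flat for the Gauss--Manin connection. We claim that it is non-zero. Cover $\mathbb P^1$ by two discs $D_j$, and write $\omega_0=d\lambda_j$ on $D_j$. The map $H_1(T,\bR)\to H_1(\pi^{-1}D_j,\bR)$ is onto. So if $\xi=0$, the closed forms $\Im\alpha+\pi^*\lambda_j$ are exact. Then $\lambda_1-\lambda_2$ is exact, contradicting $\int\omega_0>0$.

Over the regular values, use the $\pa\db$-lemma on the fibres to find $\psi$ such that $a'=a-i\pa\db\psi$ vanishes on them. Then $\alpha'=\alpha-i\db\psi$ restricts to a closed $(0,1)$-form on each fibre. The class of $\Re\alpha'|_T$ is linearly independent of $\xi$, so it is not flat. Its derivative along a base coordinate $z$ is represented by the closed $(0,1)$-form $\eta=a'(\pa_z,\cdot)|_T$. Hence $[\eta]\ne0$ over some disc.

Let $\omega_T$ be a smooth family of K\"ahler forms on the smooth fibres. Consider real $(2,2)$-forms, compactly supported over the regular values, of the local shape
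\begin{equation}\label{vert}
\Re(d\bar z\wedge\varphi)+f\,b\wedge\omega_T ,
\end{equation}
with $\varphi$ of type $(2,1)$. They vanish on the fibres and pair to zero with $b$. Given $\varphi$, we can make (\ref{vert}) $\pa\db$-closed by solving a Laplace equation for $f$ on each fibre. This is possible because the push-forward of (\ref{vert}) vanishes.

First take $\varphi$ to be a suitable constant times a bump on the base times $\bar\eta\wedge\omega_T$. We obtain a $\pa\db$-closed form $\Psi_1$ with
$$\int a\wedge\Psi_1\neq0,\qquad dz\wedge\db\Psi_1=0 .$$
In particular $[a]\ne0$.

Next let $\Psi_0$ be Gauduchon, with Lee form $\theta_0$. The function $\pi_*\Psi_0$ is harmonic, hence constant. So $dz\wedge\db\Psi_0$ has zero integral over the fibres. Let $\chi$ be a cutoff supported in the regular values. Solving a $\db$-equation of top degree on the fibres gives a $\pa\db$-closed $\Psi_2$ of the shape (\ref{vert}) with
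$$dz\wedge\db(\Psi_0+\Psi_2)=(1-\chi)\,dz\wedge\db\Psi_0 .$$

Put $\Psi=\Psi_0+\Psi_2+\lambda\Psi_1+N\chi'\,b\wedge\omega_T$. Here $\lambda$ is chosen so that $\int a\wedge\Psi=0$, and $\chi'$ is a cutoff in the regular values which equals $1$ on all the previous supports. The last term is closed, so $\lambda$ and $\db\Psi$ do not depend on $N$. For large $N$, $\Psi$ is Gauduchon.

The integrand $i\theta^{1,0}\wedge\theta^{0,1}\wedge\Psi$ is the squared norm of the vector $\db\Psi$ for the inverse of the matrix of $\Psi$. As $N\to\infty$, only its $dz$-component survives on $\{\chi'>0\}$. Hence
$$\lim_{N\to\infty}I\ \ge\ \int b\wedge\Psi_0-\int(1-\chi)^2\,i\theta_0^{1,0}\wedge\theta_0^{0,1}\wedge\Psi_0 .$$
This is positive if $\chi=1$ outside sufficiently small discs about the critical values.

So $M$ is CYT by Theorem \ref{t1}. Since $S^6$ is simply connected, the full holonomy is contained in $SU(3)$. Together with Example 2 for $k=1$, and \cite{GIP,FLY} for $k\ge2$, this proves Corollary \ref{c2}.

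\end{document}
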